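\documentclass[12pt,leqno]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\numberwithin{equation}{section}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\vp}{\varphi}
\newcommand{\var}{\varepsilon}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\supp}{\operatorname{supp}}

\title{Riemannian submersions lose no derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the image of a Riemannian manifold of class $C^{j,\alpha}$ under a $C^1$ Riemannian submersion is again of class $C^{j,\alpha}$. This holds for all $j\ge0$ and $0\le\alpha\le1$, endpoints included.
\end{abstract}

\section{Introduction}

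Let $(X,h)$ and $(Y,k)$ be finite dimensional Riemannian manifolds. A Riemannian submersion is a $C^1$ map $\vp:X\to Y$ whose differential $\vp_*$ restricts, at each point $x$, to an isometry of $(\Ker\vp_*)^\perp$ onto $T_{\vp(x)}Y$. This makes sense as soon as the manifolds are $C^1$ and the metrics are continuous. For $j=0,1,2,\dots$ and $0\le\alpha\le1$, we say that a Riemannian manifold is of class $C^{j,\alpha}$ if it is given with a $C^{j+1,\alpha}$ atlas in which the metric is $C^{j,\alpha}$. H\"older conditions are meant locally, and $C^{j,0}=C^j$. Throughout we put $p=j+\alpha$, and we also write $C^p$ for $C^{j,\alpha}$ when $0<\alpha<1$. Our main result is that $Y$ is always as regular as $X$.

\begin{thm}\label{main}
Let $\cR$ be any of the classes $C^{j,\alpha}$, $C^\infty$, or $C^\omega$ (real analytic). Suppose $(X,h)$ is of class $\cR$, $(Y,k)$ is of class $C^0$, and $\vp:X\to Y$ is a surjective $C^1$ Riemannian submersion. Then $Y$ has an atlas, compatible with its $C^1$ structure, in which $(Y,k)$ is of class $\cR$.
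\end{thm}

The identity map shows that no better conclusion is possible. Lempert \cite{Le} proved the analytic case, assuming that $k$ is $C^p$ and $\vp$ is $C^{p+1}$ with some $p>3$, and asked about $\cR=C^\infty$. Lytchak and Wilking \cite{LW} settled that question, for $C^1$ submersions and also for the strata of submetries. Their argument applies to analytic metrics as well. What is new here, therefore, is the case of finite regularity. The proof in \cite{LW} uses normal coordinates, which in general cost two derivatives \cite{DK}, and Jacobi fields, which are not available when $p<2$. For $X$ of locally bounded curvature, e.g.\ of class $C^{1,1}$, Kapovitch and Lytchak \cite{KL} showed that $k$ is Lipschitz, and Lytchak \cite{Ly} showed that it has locally bounded curvature.

The map $\vp$ can be much less regular than the two metrics. If $p\ge2$, it is $C^{1,1}$ \cite{BG,KL}. In Theorem \ref{precise} we will prove that if $0<p<2$, it is $C^{1,p/2}$. These exponents are sharp, even on a torus. Let $f:\bR/\pi\bZ\to[0,1)$ be continuous, $\int_0^\pi f=1$, and define
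\[
X=\bR/\bZ\times\bR/\pi\bZ,\qquad h=\frac{dz^2}{1-f(t)^2}+dt^2,\qquad \vp(z,t)=z+\int_0^tf\ \in\bR/\bZ .
\]
Then $|d\vp|\equiv1$, so $\vp$ is a Riemannian submersion onto a circle. Take $f=|t|^{p/2}$ near $0$, and smooth elsewhere. Then $h$ is $C^p$ (Lipschitz if $p=1$), but $d\vp$ has no H\"older exponent above $p/2$. For a $C^1$ metric, take $f^2=|t|/\log(1/|t|)$ near $0$. Finally, if $f=|\sin t|/2$, then $h$ is analytic and $\vp$ is not $C^2$. Incidentally, this answers the question in \cite{LW} whether there are nonsmooth Riemannian submersions between compact smooth manifolds.

Since $\vp$ is so rough, Theorem \ref{main} is a matter of finding good coordinates on $Y$. Our principal device is averaging over the fibers. After preparations in Section 2, we show in Section 3 that when $p\ge2$, the mean position of the fiber over $y$ is a chart of optimal regularity. When $p<2$, geodesics may branch, and we argue differently. In Section 4 we prove that the tangent planes of the fibers are $C^{p/2}$. In Section 5 we double this exponent, exploiting that the error made in replacing $Y$ by a horizontal plane in $X$ is quadratic. This works in harmonic coordinates unless $p=1$. In that case we modify the Laplacian by a fiber average of the derivatives of $h$. Section 6 completes the proof and extends the case $p\ge2$ to submetries.

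\section{Horizontal lifts}

Here we set up the local picture used in Sections 3--5. Fix $x_*\in X$, and let $y_*=\vp(x_*)$, $n=\dim Y$, $l=\dim X-n$. Choose a chart $x=(z,t)\in\bR^n\times\bR^l$ of $X$, centered at $x_*$, in which $\Ker\vp_*$ at $x_*$ is the $t$--plane. After shrinking $X$ and $Y$, the map $(\vp,t)$ is a $C^1$ diffeomorphism of $X$ onto the product of $Y$ with a ball. Write its inverse as
\[
x(y,t)=(Z(y,t),t),
\]
and let $F_y=\vp^{-1}(y)$. We view $B=\partial_tZ$ as a continuous matrix function on $X$. Thus the vertical space $\Ker\vp_*$ at $x$ is $\{(B(x)\tau,\tau):\tau\in\bR^l\}$. Let $H_x$ be its orthogonal complement, and $L_x:T_{\vp(x)}Y\to H_x$ the inverse of $\vp_*|H_x$. The orthogonal projection $\xi\mapsto\xi^V$ on the vertical space is a rational function of $h(x)$ and $B(x)$, and
\begin{equation}\label{quot}
k(\vp_*\xi,\vp_*\eta)=h(\xi,\eta)-h(\xi^V,\eta^V).
\end{equation}

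All points will be taken in small neighborhoods of $x_*$ and $y_*$, which we may shrink finitely many times. Constants $C$ and the symbols $O$, $o$ are uniform in these points. We write $|\cdot|$ for the Euclidean norm in a chart, and $d(\cdot,\cdot)$ for the distance in $Y$. We let $D\subset\bR^l$ be a small ball about $0$, and $\chi\ge0$ a smooth function with compact support in $D$ and $\int\chi=1$.

A \emph{segment} is a shortest curve, parametrized with constant speed. Any two nearby points are joined by one. A \emph{lift} of a Lipschitz curve $c$ in $Y$ is a curve $\gamma$ with $\vp\circ\gamma=c$ and $\dot\gamma=L_\gamma\dot c$ almost everywhere. By Carath\'eodory's existence theorem, applied in the coordinates $(\vp,t)$, a short curve has a lift through any point over it. We do not claim that the lift is unique. A lift is as long as $c$, and $\vp$ does not increase lengths. Hence \emph{lifts of segments are segments}.

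\section{Integration over the fibers}

In this section $h$ is of class $C^{j,\alpha}$ with $p\ge2$. Its Christoffel symbols are $C^{j-1,\alpha}$, in particular Lipschitz, and segments in $X$ are geodesics.

Call a family of functions on an interval \emph{tame} if the derivatives of order $\le j$ are uniformly bounded and the $j$th derivatives have a common modulus of continuity, which is $C\delta^\alpha$ if $\alpha>0$. Tameness is preserved by sums, products, composition with a fixed $C^{j,\alpha}$ function, and integration with respect to a parameter. Geodesics of bounded speed form a tame family, and so do their velocities. The difference $J$ of two such geodesics satisfies
\begin{equation}\label{jac}
|\ddot J|\le C(|J|+|\dot J|).
\end{equation}
So if $\gamma_\nu,\gamma$ are geodesics, $\var_\nu\to0$, and the quotients $(\gamma_\nu-\gamma)/\var_\nu$ have bounded initial data, then a subsequence converges in $C^1$. We call the limits Jacobi fields. They satisfy \eqref{jac} almost everywhere. If $j\ge2$, they also solve the linearized geodesic equation, whose coefficients are $C^{j-2,\alpha}$. In all cases, Jacobi fields with bounded initial data form a tame family.

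The first lemma is essentially known, cf.\ \cite{KL,LW}. Its last assertion is an instance of Mather's crossing lemma \cite{Ma}.

\begin{lem}\label{geod}
There is a $\rho>0$ such that each $v\in T_yY$ of length $\le2$ is the velocity $\dot c_v(0)$ of a unique segment $c_v:[-\rho,\rho]\to Y$. The lift of $c_v$ through $x\in F_y$ is $s\mapsto\exp_x(sL_xv)$. Furthermore, $|L_xv-L_{x'}v|\le C|x-x'|$ for $x,x'\in F_y$.
\end{lem}

\begin{proof}
Lifts of segments are geodesics. Hence segments in $Y$ are $C^1$, their lifts are as stated, and they are determined by their initial velocity. To prove existence, let
\[
\cE_x(v)=\vp(\exp_xL_xv).
\]
By \eqref{jac}, $\exp_x\xi-\exp_x\xi'=\xi-\xi'+o(|\xi-\xi'|)$ as $\xi,\xi'\to0$. So $\cE_x$ is injective on a ball whose radius is independent of $x$. If $v$ is small, a segment $[0,1]\to Y$ from $y$ to $\cE_x(v)$ has initial velocity $v'=O(|v|)$. Lifting it we find $\cE_x(v')=\cE_x(v)$, whence $v'=v$. Thus segments of a definite length issue in all directions. To obtain $c_v$, go from $y$ with velocity $-v$ for time $\rho$, and then back for time $2\rho$.

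For the last assertion let $v$ be a unit vector, $\gamma$ the lift of $c_v$ through $x$, and $u=d(\vp(\cdot),c_v(\rho))$. By the first variation formula, the restrictions of the curve $\gamma(s)+(1-|s|/\rho)\zeta$ to $[0,\rho]$ and to $[-\rho,0]$ have lengths $\rho\mp h(L_xv,\zeta)+O(|\zeta|^2)$. The first length is at least $u(x+\zeta)$, and the second is at least $2\rho-u(x+\zeta)$. Therefore
\[
u(x+\zeta)=\rho-h(L_xv,\zeta)+O(|\zeta|^2),\qquad x\in F_y .
\]
The affine functions that approximate $u$ at $x$ and at $x'$ thus differ by $O(|x-x'|^2)$ on a ball of radius $|x-x'|$. So their slopes differ by $O(|x-x'|)$.
\end{proof}

Next we need a criterion in the spirit of Boman's theorem \cite{Bo}. Because curves in all directions are available, it has no exceptional exponents.

\begin{lem}\label{curves}
Let $f$ be a continuous function on $Y$ and $0<\sigma\le\rho$. Suppose that in some $C^1$ chart of $Y$ the families $\{c_v\}$ and $\{f\circ c_v\}$, with $v$ ranging over unit vectors, are tame on $[-\sigma,\sigma]$. Then $f$ is $C^{j,\alpha}$ in this chart.
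\end{lem}

\begin{proof}
Suppose we know that $f\in C^i$, where $0\le i\le j$. Put $\beta=1$ if $i<j$, and $\beta=\alpha$ if $i=j$; we may assume $\beta>0$. Let $Q_y$ be the Taylor polynomial of $f$ at $y$ of degree $i$. For unit $v\in T_yY$ the functions $(f-Q_y)\circ c_v$ are bounded in $C^{i,\beta}$, and their derivatives of order $\le i$ vanish at $0$. Any $y'$ near $y$ is of the form $c_v(s)$ with $s=d(y,y')$. Hence $|f(y')-Q_y(y')|\le C|y'-y|^{i+\beta}$. Comparing $Q_y$ and $Q_{y'}$ on a ball of radius $|y-y'|$, we obtain $f\in C^{i,\beta}$.

It remains to pass from $C^{i,1}$ to $C^{i+1}$ when $i<j$. The functions $c_v$ and $f\circ c_v$ depend continuously on $v$ in the uniform topology. By tameness and the Arzel\`a--Ascoli theorem, they do so in the $C^j$ topology as well. At almost every $y$ the derivative $f^{(i)}$ is differentiable, and there the chain rule gives, for all unit $v\in T_yY$,
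\[
(f\circ c_v)^{(i+1)}(0)=f^{(i+1)}(y)(v,\dots,v)+\dots .
\]
The omitted terms involve only derivatives of $f$ of order $\le i$ and derivatives of $c_v$ of order $\le i+1$, so they are continuous in $(y,v)$. Hence $f^{(i+1)}$ agrees almost everywhere with a continuous tensor, and $f\in C^{i+1}$.
\end{proof}

\begin{prop}\label{high}
The map
\[
\psi(y)=\int Z(y,t)\chi(t)\,dt
\]
is a $C^1$ chart near $y_*$, and in this chart $k$ is $C^{j,\alpha}$.
\end{prop}

\begin{proof}
Since $D$ is small, the differential of $\psi$ at $y_*$ is close to the invertible map $\partial_yZ(y_*,0)$. So $\psi$ is a chart. We will verify the hypotheses of Lemma \ref{curves}. All bounds below are uniform in the unit vector $v\in T_yY$ and in $t\in D$.

Let $c=c_v$, and let $\gamma_t$ be its lift with $\gamma_t(0)=x(y,t)$. By Lemma \ref{geod}, the initial data of $\gamma_t$ are Lipschitz in $t$. Write
\[
\gamma_t(s)=x(c(s),\theta_s(t)).
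\]
By \eqref{jac}, the sup norm and the Lipschitz constant of $\theta_s-\mathrm{id}$ are $O(|s|)$. So if $\sigma\le\rho/3$ is small and $|s|\le\sigma$, then $\theta_s$ is a bi-Lipschitz map of $D$ onto a set containing $\supp\chi$. For almost every $t$, the map $t\mapsto\gamma_t(s)$ is differentiable at $t$ for all rational $s$. It is then differentiable for all $s$, because the difference quotients are equicontinuous in $s$. Write $\partial_t\gamma_t=(M_t,N_t)$ according to the splitting $(z,t)$. The columns of this matrix are vertical Jacobi fields with bounded initial data, and $N_t(s)=\partial_t\theta_s$ is close to the identity. Consequently the functions
\begin{equation}\label{tameB}
B\circ\gamma_t=M_tN_t^{-1},\qquad \det N_t,\qquad s\mapsto\chi(\theta_s(t))
\end{equation}
form tame families.

Differentiating the identity $z=Z(\vp(x),t)$ gives $\partial_yZ\,\vp_*\xi=\xi'-B\xi''$ for $\xi=(\xi',\xi'')\in\bR^n\times\bR^l$. Suppose that $i$ is a vector field along $c$, and that for each $t$ we have a field $I_t$ along $\gamma_t$ with $\vp_*I_t=i$. The substitution $t\mapsto\theta_s(t)$ yields
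\begin{equation}\label{push}
\psi_*i(s)=\int_D\big(I_t'(s)-B(\gamma_t(s))I_t''(s)\big)\,\chi(\theta_s(t))\det N_t(s)\,dt .
\end{equation}
The integrand depends only on $i$, and not on the choice of $I_t$, so it is measurable. By \eqref{tameB}, if the $I_t$ belong to a tame family, then so does $\psi_*i$. Taking $I_t=\dot\gamma_t$, we see that the curves $\psi\circ c$ are tame.

Now let $w_1,\dots,w_n$ be an orthonormal basis at $c(-2\sigma)$. Consider the segments that start from this point at time $-2\sigma$ with velocity $\dot c(-2\sigma)+\var w_a$, and their lifts through $\gamma_t(-2\sigma)$. Choose $\var_\nu\to0$ so that for one value of $t$ the difference quotients of the lifts converge. Then those of the segments converge to a field $i_a$ along $c$. For each $t$, a further subsequence produces a Jacobi field $I_{a,t}$ along $\gamma_t$ with
\[
\vp_*I_{a,t}=i_a,\qquad I_{a,t}(-2\sigma)=0,\qquad \dot I_{a,t}(-2\sigma)=Lw_a .
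\]
By \eqref{jac}, $I_{a,t}(s)=(s+2\sigma)(Lw_a+O(\sigma))$. So if $\sigma$ is small enough, the $i_a(s)$ form a basis for $|s|\le\sigma$, and the matrix $\Lambda=(\psi_*i_1,\dots,\psi_*i_n)$ has a bounded inverse. The matrices $\Lambda$ are tame by \eqref{push}. The Gram matrices $g=(k(i_a,i_b))$ are tame by \eqref{quot} and \eqref{tameB}. In the chart $\psi$ the matrix of $k$ along $c$ is $(\Lambda^{-1})^{\mathsf T}g\Lambda^{-1}$, which is tame. Lemma \ref{curves} completes the proof.
\end{proof}

For completeness we treat the two remaining classes, by the argument of \cite{LW}.

\begin{prop}\label{an}
If $h$ is $C^\infty$ or analytic, then so is $k$ in a suitable $C^1$ chart near $y_*$.
\end{prop}

\begin{proof}
Write $x(t)=x(y_*,t)$. Choose a point $t_0$ at which the Lipschitz map $t\mapsto L_{x(t)}$ is differentiable, and let $x=x(t_0)$. Then $\cE_x$ is a $C^1$ diffeomorphism near $0$. By Lemma \ref{geod}, the columns of $\partial_t\exp_{x(t)}(L_{x(t)}v)$ at $t_0$ are vertical vectors at $\exp_x(L_xv)$. They are independent for small $v$, and are smooth, resp.\ analytic, functions of $v$. Hence so is $B(\exp_xL_xv)$, and by \eqref{quot} so is $\cE_x^*k$.
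\end{proof}

\section{Fibers of rough submersions}

In this section and the next, $0<p<2$ and $q=p/2$. Thus
\begin{equation}\label{hol}
|h(x+\zeta)-h(x)|\le C|\zeta|^{\min(p,1)},\qquad |h(x+\zeta)+h(x-\zeta)-2h(x)|\le C|\zeta|^p .
\end{equation}
Segments minimize the energy $E(\gamma)=\int h(\dot\gamma,\dot\gamma)$. Part (a) of the following lemma is known, in a sharper form \cite{LY}.

\begin{lem}\label{aim}
{\rm(a)} Unit speed segments in $X$ are uniformly $C^{1,q}$, and uniformly $C^{1,1}$ if $p\ge1$.

{\rm(b)} There is a $\rho>0$ such that whenever $\delta=d(y,y')\le\rho$, some unit speed segment $c:[0,\rho]\to Y$ satisfies $c(0)=y$ and $d(c(\delta),y')\le\delta/2$.
\end{lem}

\begin{proof}
(a) Let $p<1$. Over an interval $I$ of length $\delta$, the matrix $h\circ\gamma$ is constant up to $O(\delta^p)$. Comparing $\gamma|I$ with its chord gives $\int_I|\dot\gamma-m|^2\le C\delta^{1+p}$, where $m$ is the mean of $\dot\gamma$ over $I$. By Campanato's criterion, $\dot\gamma\in C^q$. If $p\ge1$, comparing $\gamma$ with $\gamma+\var\eta$ gives $|\int h(\dot\gamma,\dot\eta)|\le C\int|\eta|$ for all test functions $\eta$. So $h(\dot\gamma,\cdot)$ is Lipschitz, and then so is $\dot\gamma$.

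(b) Work in a $C^1$ chart of $Y$. By (a), the velocities $\dot c=\vp_*\dot\gamma$ of unit speed segments in $Y$ are equicontinuous. Since $k$ is continuous, as $\rho\to0$ a unit speed segment from $y$ to $y+2\rho(y'-y)/\delta$ has length $(2+o(1))\rho$ and velocity $(y'-y)/\delta+o(1)$. Its initial piece will do.
\end{proof}

\begin{lem}\label{fib}
The maps $Z(y,\cdot)$ are uniformly $C^{1,q}$.
\end{lem}

\begin{proof}
Let $x,x+\zeta\in F_y$ with $\zeta$ small. Put $y'=\vp(x-\zeta)$ and $\delta=d(y,y')$. Lemma \ref{aim}(b), with $y$ and $y'$ interchanged, gives a point $y_1$ with $d(y',y_1)=\rho$ and $d(y,y_1)\le\rho-\delta/2$. Let $\gamma:[0,1]\to X$ be a lift, starting at $x$, of a segment from $y$ to $y_1$. Set
\[
\gamma_\pm(s)=\gamma(s)\pm\max(1-s/\lambda,0)\,\zeta,\qquad\lambda=|\zeta|^{1-q}.
\]
These curves run from $F_y$ and from $F_{y'}$ to $F_{y_1}$. So $E(\gamma_+)\ge d(y,y_1)^2=E(\gamma)$ and $E(\gamma_-)\ge\rho^2$. Using \eqref{hol},
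\[
\frac{\rho\delta}2\le E(\gamma_+)+E(\gamma_-)-2E(\gamma)\le C\Big(\lambda|\zeta|^p+|\zeta|^{1+\min(p,1)}+\frac{|\zeta|^2}\lambda\Big)\le C|\zeta|^{1+q}.
\]
If $x=x(y,t)$ and $x+\zeta=x(y,t+\tau)$, then $x-\zeta=x(y',t-\tau)$. Hence
\[
|Z(y,t+\tau)+Z(y,t-\tau)-2Z(y,t)|=|Z(y,t-\tau)-Z(y',t-\tau)|\le C\delta\le C|\tau|^{1+q}.
\]
As $0<q<1$, this bound on second differences proves the lemma \cite[Chapter V, \S4]{St}.
\end{proof}

Next we compare different fibers. Case (ii) below will be needed only at the end of Section 5.

\begin{lem}\label{across}
Suppose that either {\rm(i)} $\beta=q$, or {\rm(ii)} $p=1$, $\beta=2/3$, and $x\mapsto L_x$ is $C^{1/2}$ in some chart of $Y$. Let $x\in X$, $y'\in Y$, and $\delta=d(\vp(x),y')$. Then there is a horizontal curve of length $\le2\delta$ from $x$ to a point $x''\in F_{y'}$ such that $|B(x'')-B(x)|\le C\delta^\beta$.
\end{lem}

\begin{proof}
Let $\gamma$ be a lift of a unit speed segment $c:[0,\rho]\to Y$, and put $A(s)=B(\gamma(s))-B(\gamma(0))$. We claim that
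\begin{equation}\label{A}
|A(s)|\le Cs^\beta .
\end{equation}
Fix a small $s$. Let $\sigma=s$ in case (i), and $\sigma=s^{4/3}$ in case (ii). Write $\gamma(0)=x(y,t)$, and let $\gamma_a$ be a lift of $c$ starting at $x(y,t+\sigma e_a)$, where $e_1,\dots,e_l$ is the standard basis. Let $(M,N)$ be the matrix with columns $(\gamma_a-\gamma)/\sigma$. Thus $N(0)$ is the identity and $M(0)$ is bounded.

On $[0,2s]$ we have $\gamma_a-\gamma=O(s)$. So $\dot\gamma_a-\dot\gamma=(L_{\gamma_a}-L_\gamma)\dot c$ is $o(1)$ in case (i), and $O(s^{1/2})$ in case (ii). In both cases the oscillation of $(M,N)$ on $[0,2s]$ is $o(1)$ as $s\to0$. In particular $\gamma_a-\gamma=O(\sigma)$ there. Lemma \ref{fib} now gives $M=B(\gamma)N+O(\sigma^q)$, and therefore
\[
AN=M-B(\gamma(0))N+O(s^\beta)\qquad\text{on }[0,2s].
\]
By Lemma \ref{aim}(a), the second differences of $M$ and $N$ at $0,s,2s$ are $O(s^{1+q}/\sigma)$ in case (i), and $O(s^2/\sigma)$ in case (ii). In both cases they are $O(s^\beta)$. Since $A(0)=0$, we obtain $A(2s)N(2s)-2A(s)N(s)=O(s^\beta)$, whence
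\[
\frac{|A(s)|}{s^\beta}\le\big(2^{\beta-1}+o(1)\big)\frac{|A(2s)|}{(2s)^\beta}+C .
\]
As $\beta<1$, iteration proves \eqref{A}.

Now start at $y_0=\vp(x)$ and apply Lemma \ref{aim}(b) repeatedly. We obtain points $y_\nu$ with $d(y_\nu,y')\le2^{-\nu}\delta$, such that $y_\nu$ is joined to $y_{\nu+1}$ by an initial piece, of length $\le2^{-\nu}\delta$, of a segment of length $\rho$. Lift these pieces one after the other, and sum \eqref{A}.
\end{proof}

Lemmas \ref{fib} and \ref{across}(i) together show that $B$ is $C^q$ on $X$. Hence so is $x\mapsto H_x$.

We will use the following standard facts \cite[\S8.11]{GT}. Let $\Delta$ be the Laplacian of a $C^\beta$ metric, $0<\beta<1$, and let $b$ be a bounded measurable vector field. Then weak solutions of $\Delta u+du(b)=0$ are $C^{1,\beta}$, with the usual interior estimates. Near any point there are $n$ solutions that form a chart: solve the Dirichlet problem on a small ball with linear boundary values. The notion of a weak solution is invariant under $C^1$ changes of coordinates. When $b=0$, the chart is called harmonic.

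The restriction of $\vp$ to the affine plane $\Pi_x=x+H_x$ has a local $C^1$ inverse $U_x$, defined on a neighborhood of $y_*$ that is independent of $x$.

\begin{prop}\label{half}
There is a harmonic chart near $y_*$. In it $k$ is $C^q$, the maps $U_x$ are uniformly $C^{1,q}$, and $\vp$ is $C^{1,q}$.
\end{prop}

\begin{proof}
By \eqref{quot}, the metrics $(\vp|\Pi_x)^*k$ are uniformly $C^q$. So a harmonic chart exists, and in it the maps $\vp|\Pi_x$ are uniformly $C^{1,q}$. This proves the assertions about $U_x$ and $k$.

Let $|x'-x|=\delta$ and $x''=U_x(\vp(x'))$. The points $x',x''$ lie on one fiber, within $C\delta$ of $x$. Since $B\in C^q$, the vector $x'-x''$ is within $C\delta^{1+q}$ of the vertical space at $x$. Hence, with $\vp_*$ taken at $x$,
\[
\vp(x')=\vp(x'')=\vp(x)+\vp_*(x''-x)+O(\delta^{1+q})=\vp(x)+\vp_*(x'-x)+O(\delta^{1+q}).
\]
It follows that $\vp\in C^{1,q}$.
\end{proof}

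\section{Doubling the exponent}

We work in a chart of $Y$ in which $k$, $U_x$ and $\vp$ are as regular as in Proposition \ref{half}. Given $y_0\in Y$ and $x\in F_{y_0}$, let $k_0=k(y_0)$. Define functions $w_x$ and $K_x$ of $v\in\bR^n$ by
\[
U_x(y_0+v)=x+L_x(v+w_x(v)),\qquad K_x(v)=h(x+L_xv)(L_x\,\cdot\,,L_x\,\cdot\,).
\]
The $w_x$ are uniformly $C^{1,q}$, and $w_x(0)=0$, $dw_x(0)=0$. For an $\bR^n$ valued function $w$ put
\[
Sw=k_0(dw\,\cdot\,,\cdot)+k_0(\cdot,dw\,\cdot).
\]
Let $\beta=q$, or else let $p=1$ and $\beta=3/5$. We claim that the estimate
\begin{equation}\label{tilt}
|dw_x(v)|+|B(U_x(y_0+v))-B(x)|\le C|v|^\beta,
\end{equation}
which we already know when $\beta=q$, implies
\begin{equation}\label{exp}
k(y_0+v)=K_x(v)+Sw_x(v)+O(|v|^{2\beta}).
\end{equation}
Indeed, apply \eqref{quot} at the point $U=U_x(y_0+v)$ to the columns of $dU_x=L_x(I+dw_x)$. These vectors lie in $H_x$. By \eqref{tilt} and \eqref{hol} their vertical components at $U$ are $O(|v|^\beta)$, so the last term of \eqref{quot} is $O(|v|^{2\beta})$. In the first term we use
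\[
h(U)=h(x)+O(|v|^\beta),\qquad h(U)=h(x+L_xv)+O\big(|v|^{(1+\beta)\min(p,1)}\big),
\]
together with $(1+\beta)\min(p,1)\ge2\beta$ and $h(x)(L_x\cdot,L_x\cdot)=k_0$. This gives \eqref{exp}.

The term $Sw_x$ is an infinitesimal change of coordinates, and we remove it by a gauge condition. Let $\cA$ be the space of Schwartz functions on $\bR^n$ whose Fourier transform is supported in $\{1/2\le|\xi|\le2\}$. Fix a smooth $\kappa$ that is supported in $\{|v|\le1/2\}$ and equals $1$ near $0$. For $\phi\in\cA$ put
\[
\phi^r(v)=\kappa(r^{-4/5}v)\,r^{-n}\phi(v/r).
\]
Omitting $\kappa$ changes $\phi^r$ and its derivatives, in $L^1$, by less than any power of $r$. For distributions $f,g$ in $v$ that depend on the parameter $y_0$, write $f\equiv g$ if
\[
\langle f-g,\phi^r\rangle=O(r^{2\beta-1})\qquad\text{as }r\to0,
\]
uniformly in $y_0$, and for $\phi$ in any bounded subset of $\cA$. A function on $Y$ is regarded as a function of $v=y-y_0$. We will use three properties of this relation.
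\begin{itemize}
\item[(a)] Uniformly bounded constants are $\equiv0$, and so are functions that are $O(|v|^\beta)$. If $f=O(|v|^{2\beta})$, then $\partial f\equiv0$.
\item[(b)] If $w$ is uniformly bounded and $k_0^{ac}\partial_a\partial_cw\equiv0$, then all second partials of $w$ are $\equiv0$.
\item[(c)] If $f$ is a fixed distribution on $Y$ and $f\equiv0$, then $f$ is locally in the Besov space $B^{2\beta-1}_{\infty,\infty}$.
\end{itemize}
Here (a) follows from $\int\phi=0$ and scaling. For (b), division of Fourier transforms shows that any second partial of $\phi$ equals $k_0^{ac}\partial_a\partial_c\tilde\phi$, with $\tilde\phi$ in a bounded subset of $\cA$. For (c), take $\phi$ to be a Littlewood--Paley kernel. Recall also that $B^s_{\infty,\infty}=C^s$ for nonintegral $s>0$, and that locally $\partial f\in B^{s-1}_{\infty,\infty}$ implies $f\in B^s_{\infty,\infty}$; see \cite{Tr}.

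Let $T=(T_{acd})$ be a bounded measurable tensor field on $Y$, symmetric in $c,d$. Define a vector field by
\[
G_k(T)^b=k^{bd}k^{ac}\big(T_{acd}-\tfrac12T_{dac}\big).
\]
Call a chart \emph{$T$--harmonic} if its coordinate functions solve $\Delta u+du(G_k(T))=0$. We write $\partial k$ for the array $(\partial_ak_{cd})$.

\begin{lem}\label{gauge}
Suppose that in a $T$--harmonic chart $k$ is $C^\beta$, and that for every $y_0$
\[
k(y_0+v)=K(v)+Sw(v)+O(|v|^{2\beta}),\qquad\partial K\equiv T,
\]
with uniformly bounded $K$ and $w$. Then $\partial k-T$ is locally in $B^{2\beta-1}_{\infty,\infty}$.
\end{lem}

\begin{proof}
In the chart, $\partial_a(\sqrt{\det k}\,k^{ab})=-\sqrt{\det k}\,G_k(T)^b$. Expand $\sqrt{\det k}\,k^{ab}$ to first order in $k-k_0$; the remainder is $O(|v|^{2\beta})$. By (a), the left side is $\equiv-\sqrt{\det k_0}\,G_{k_0}(\partial k)^b$, and the right side is $\equiv-\sqrt{\det k_0}\,G_{k_0}(T)^b$. Hence $G_{k_0}(\partial k-T)\equiv0$. On the other hand, the hypothesis gives $\partial k-T\equiv\partial Sw$, and a direct computation gives $G_{k_0}(\partial Sw)=k_0^{ac}\partial_a\partial_cw$. By (b), $\partial Sw\equiv0$. Thus $\partial k-T\equiv0$, and (c) applies.
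\end{proof}

\begin{prop}\label{noninteger}
If $p\ne1$, then $k$ is $C^p$ in the harmonic chart.
\end{prop}

\begin{proof}
Take $\beta=q$ and any $x\in F_{y_0}$. The function $K_x$ is affine up to $O(|v|^p)$, so $\partial K_x\equiv0$. By \eqref{exp}, Lemma \ref{gauge} applies with $T=0$.
\end{proof}

When $p=1$, this argument would give only the Zygmund class $B^1_{\infty,\infty}$. To do better, we average over the fibers again.

\begin{prop}\label{one}
If $h$ is Lipschitz, resp.\ $C^1$, then so is $k$ in a suitable chart near $y_*$. In this chart $\vp$ is $C^{1,1/2}$.
\end{prop}

\begin{proof}
Differentiate the matrix $h$ in our fixed chart of $X$, and for $v_1,v_2,v_3\in T_{\vp(x)}Y$ set
\[
\Theta(x)(v_1,v_2,v_3)=(\partial_{L_xv_1}h)(x)(L_xv_2,L_xv_3),\qquad T(y)=\int\Theta(x(y,t))\chi(t)\,dt .
\]
By Fubini's theorem $T$ is a bounded measurable tensor field on $Y$. It is continuous if $h\in C^1$. Since $h\in C^{2/3}$, Proposition \ref{noninteger} shows that $k\in C^{2/3}$ in the harmonic chart. So there is a $T$--harmonic chart, which differs from the harmonic one by a $C^{1,2/3}$ diffeomorphism. We work in this chart. In it $k\in C^{2/3}$, while $\vp$ and the $U_x$ are still uniformly $C^{1,1/2}$. In particular $x\mapsto L_x$ is $C^{1/2}$.

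First we prove \eqref{tilt} with $\beta=3/5$. Let $x'=U_x(y_0+v)$. Lemma \ref{across}(ii) gives a horizontal curve of length $O(|v|)$ from $x$ to a point $x''\in F_{y_0+v}$ with $|B(x'')-B(x)|\le C|v|^{2/3}$. As $H\in C^{1/2}$, the point $x''$ is within $C|v|^{3/2}$ of $\Pi_x$. Since $\vp(x'')=\vp(x')$ and $U_x$ is Lipschitz, $|x''-x'|\le C|v|^{3/2}$. So $|B(x'')-B(x')|\le C|v|^{3/4}$, and $|B(x')-B(x)|\le C|v|^{2/3}$.

As to $w=w_x$, formula \eqref{exp} with $\beta=1/2$ shows that $Sw=O(|v|^{2/3})$. Moreover,
\[
2k_0(\partial_a\partial_bw,e_c)=\partial_a(Sw)_{bc}+\partial_b(Sw)_{ac}-\partial_c(Sw)_{ab}.
\]
Let $W(v,\var)$ be the mollification of $dw$ at scale $\var$. Both $\partial_vW$ and $\partial_\var W$ are convolutions of $\partial^2w$ with smooth compactly supported kernels at scale $\var$. Hence both are $O\big((|v|+\var)^{2/3}/\var\big)$. Integrate along the broken line with vertices $(0,0)$, $(0,|v|)$, $(v,|v|)$, $(v,|v|^2)$. Since $dw(0)=0$, we obtain $|W(v,|v|^2)|\le C|v|^{2/3}\log(1/|v|)$. Since $dw\in C^{1/2}$, we also have $|dw(v)-W(v,|v|^2)|\le C|v|$. This proves \eqref{tilt}, and hence \eqref{exp}, with $\beta=3/5$.

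Now write $x(t)=x(y_0,t)$ and $L(t)=L_{x(t)}$. Integrate \eqref{exp} against $\chi$. We obtain the expansion required in Lemma \ref{gauge}, with
\[
w=\int w_{x(t)}\,\chi(t)\,dt,\qquad K(v)=\int h\big(x(t)+L(t)v\big)\big(L(t)\,\cdot\,,L(t)\,\cdot\,\big)\chi(t)\,dt .
\]
We must check that $\partial K\equiv T$, that is, $\langle\partial K-T,\phi^r\rangle=O(r^{1/5})$.

Let $R=r^{4/5}$, and let $\tilde L$ be the mollification of $L(t)$ at scale $R$. Then $\tilde L-L=O(R^{1/2})$ and $\partial_t\tilde L=O(R^{-1/2})$. For $|v|<R$ and $t\in D$ define $\Xi$ and $\Psi(v,t)=(v',t')$ by
\[
\Xi(v,t)=x(t)+\tilde L(t)v=x(y_0+v',t').
\]
At $x(t)$ we have $\vp_*L=I$ and $\vp_*\partial_tx=0$. As $\vp\in C^{1,1/2}$, it follows that
\[
d\Psi=\begin{pmatrix}I+O(R^{1/2})&O(R^{1/2})\\O(1)&I+O(R^{1/2})\end{pmatrix},\qquad v'=v+O(R^{3/2}),\qquad t'=t+O(R).
\]
After $v$ and $v'$ are rescaled by the factor $R^{-1/4}$, the matrix $d\Psi$ is $I+O(R^{1/4})$. So for small $r$ the map $\Psi$ is a $C^1$ diffeomorphism onto its image, and $\det d\Psi=1+O(R^{1/2})$. By the estimates of $v'-v$ and $t'-t$, the image contains the support of $\phi^r(v')\chi(t')$.

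In the definition of $K$, replace the argument of $h$ by $\Xi$. On $\supp\phi^r$ this changes $K$ by $O(R^{3/2})$, and so it changes $\langle\partial K,\phi^r\rangle$ by $O(R^{3/2}/r)=O(r^{1/5})$. Now differentiate under the integral sign. The chain rule holds almost everywhere, because $\Xi$ is a $C^1$ diffeomorphism. Both $L(t)$ and $\tilde L(t)$ are within $CR^{1/2}$ of $L_\Xi$. Therefore
\[
\langle\partial K,\phi^r\rangle=\iint\Theta(\Xi(v,t))\,\phi^r(v)\chi(t)\,dv\,dt+O(r^{1/5}).
\]
On the other hand, the substitution $\Psi$ gives
\[
\langle T,\phi^r\rangle=\iint\Theta(\Xi(v,t))\,\phi^r(v')\chi(t')\det d\Psi\,dv\,dt .
\]
We have $|v'-v|\le CR^{3/2}\le r$ and $|\partial\phi^r(v)|\le Cr^{-n-1}(1+|v|/r)^{-n-1}$. So the factors that multiply the bounded function $\Theta\circ\Xi$ in the two integrals differ, in $L^1$, by $O(R^{3/2}/r+R^{1/2})=O(r^{1/5})$. Thus $\partial K\equiv T$.

By Lemma \ref{gauge}, $\partial k-T\in C^{1/5}$. Hence $\partial k$ is locally bounded, and it is continuous if $h\in C^1$.
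\end{proof}

\section{Riemannian submersions and regularity}

We can now prove Theorem \ref{main}, together with the assertion about $\vp$ made in the Introduction.

\begin{thm}\label{precise}
Under the assumptions of Theorem \ref{main}, the $C^1$ charts of $Y$ in which $k$ is of class $\cR$ form an atlas that makes $(Y,k)$ a Riemannian manifold of class $\cR$. If $\cR=C^{j,\alpha}$ and $0<p=j+\alpha<2$, then $\vp$ is $C^{1,p/2}$ with respect to this atlas.
\end{thm}

\begin{proof}
If $\cR=C^0$, there is nothing to prove. Otherwise, since $\vp$ is onto, Propositions \ref{high}, \ref{an}, \ref{noninteger} and \ref{one} show that the charts in question cover $Y$. The transition maps are isometries between metrics of class $\cR$. An isometry between $C^{j,\alpha}$ metrics, with $j+\alpha>0$ and $0\le\alpha\le1$, is $C^{j+1,\alpha}$. This is due to Calabi--Hartman, Reshetnyak, Sabitov and Taylor; see \cite[\S2.3]{MT}. An isometry between smooth or analytic metrics is smooth or analytic, because it intertwines the exponential maps. The last assertion follows from Propositions \ref{half} and \ref{one}, since the point $x_*$ was arbitrary.
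\end{proof}

A submetry $\Phi:X\to Y$ onto a metric space is a map that sends each ball onto the ball of the same radius about the image of its center. Suppose $X$ is a Riemannian manifold of class $C^{1,1}$ or better. By \cite[Theorems 1.6 and 11.1]{KL}, $Y$ is canonically a union of locally convex strata $Y^n$, each locally isometric to an $n$--dimensional manifold with a Lipschitz Riemannian metric. For $\cR=C^\infty$ the following result is \cite[Theorem 1.2]{LW}.

\begin{thm}\label{strata}
Let $\cR$ be $C^{j,\alpha}$ with $j+\alpha\ge2$, or $C^\infty$, or $C^\omega$. If $(X,h)$ is of class $\cR$ and $\Phi:X\to Y$ is a submetry, then each stratum $Y^n$ is a Riemannian manifold of class $\cR$.
\end{thm}

\begin{proof}
Let $y_*\in Y^n$. By \cite[\S2.5 and \S4.2]{Ly}, the fiber over $y_*$ contains a point $x_*$ near which $\Sigma=\Phi^{-1}(Y^n)$ is a $C^{1,1}$ submanifold and $\vp=\Phi|\Sigma$ is a $C^{1,1}$ Riemannian submersion to $Y^n$. Let $m=\dim X$ and $l=\dim\Sigma-n$. Choose a chart $(z,t)\in\bR^{m-l}\times\bR^l$ of $X$ in which the fiber is tangent to the $t$--plane at $x_*$. Then $\Sigma$ is parametrized by $(Z(y,t),t)$ as in Section 2, with $Z$ now $\bR^{m-l}$ valued and $H_x\subset T_x\Sigma$. If $l=0$, integration over $t$ is simply omitted.

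Since $Y^n$ is locally convex and $\Phi$ does not increase distances, lifts of short segments of $Y^n$ are geodesics of $X$. The Jacobi fields in Section 3 arise from variations through such lifts, so they are tangent to $\Sigma$. The proofs of that section therefore apply, with three changes. In the definition of $\cE_x$, use a $C^1$ extension of $\vp$ to a neighborhood of $x_*$ in $X$. In the proof of Lemma \ref{geod}, put $u=d(\Phi(\cdot),c_v(\rho))$. Finally, compose $\psi$ with a linear map $\bR^{m-l}\to\bR^n$ that is injective on the range of $\partial_yZ(y_*,0)$. We obtain a chart near $y_*$ in which the metric is of class $\cR$. These charts are compatible, as in Theorem \ref{precise}.
\end{proof}

The stratification used in Theorem \ref{strata} rests on curvature bounds for $X$. Whether an analogous theorem holds for submetries when $0<p<2$ is a question we leave open.

\end{document}
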